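# Almost quaternionic and PSU(3)-structures on 8-manifolds with arbitrary twisting class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čadek, Crabb and Vanžura gave criteria for an 8-plane bundle over a spin$^c$ 8-manifold $M$ to reduce to $\mathrm{Sp}(2)\mathrm{Sp}(1)$ or to $\mathrm{PSU}(3)$. They require the Marchiafava–Romani class to equal $w_2(M)$ in the first case, and the structure to lift to $\mathrm U(3)$ in the second. We remove both restrictions and the spin$^c$ hypothesis. Over every closed oriented 8-manifold we decide which 8-plane bundles are modules over an arbitrary given bundle of quaternion algebras, and which admit a $\mathrm{PSU}(3)$-structure with an arbitrary given triality class.

## 1. Results

Throughout, $M$ is a closed, connected, oriented, smooth 8-manifold, and $\xi$ is an oriented 8-plane bundle over $M$. Classes of degree 8 are identified with their values on $[M]$. We write $\rho_m$ for reduction mod $m$, and call a class *integral* if it is such a reduction. The spin class $q_1$ satisfies $2q_1=p_1$ and $\rho_2q_1=w_4$.

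An $\mathrm{SO}(3)$-bundle $\alpha$ defines a bundle of quaternion algebras $\mathbb H_\alpha=\mathbb R\oplus\alpha$. A reduction of $\xi$ to $\mathrm{Sp}(2)\mathrm{Sp}(1)$ amounts to an $\mathbb H_\alpha$-module structure inducing the orientation, for some $\alpha$. Its *Marchiafava–Romani class* is $w_2(\alpha)$.

A $\mathrm{PSU}(3)$-structure is an isomorphism $\xi\cong\operatorname{ad}P$ with $P$ a principal $\mathrm{PSU}(3)$-bundle. Its *triality class* $t\in H^2(M;\mathbb Z/3)$ is the obstruction to lifting $P$ to $\mathrm{SU}(3)$.

### 1.1 Previous results

To my knowledge the best previous results are the following.

* **Quaternionic structures.** Čadek and Vanžura [CV] gave criteria for $M$ spin and $w_2(\alpha)=0$. Their work is still the reference for dimension 8 in [GKLS]. Čadek, Crabb and Vanžura [CCV, Propositions 10.1 and 10.4] extended this to $M$ spin$^c$ and $w_2(\alpha)=w_2(M)$. Almost quaternionic 8-manifolds are spin, so for tangent bundles these criteria cover only $w_2(\alpha)=0$. As noted in [CCV, Example 10.5], they miss the standard structure on $G_2/\mathrm{SO}(4)$.
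* **PSU(3)-structures.** Witt [Wi] found necessary conditions, and treated sufficiency for $t=0$ as a partial answer to the existence problem. The case of $M$ spin$^c$ and $t$ integral is [CCV, Proposition 6.2].

### 1.2 Quaternionic structures

Let $Y$ be a space and $z\in H^2(Y;\mathbb Z/2)$. We say that $z$ has

* *type I* if $z=0$;
* *type II* if $z\ne0$ and $Sq^1z=xz$ for some $x\in H^1(Y;\mathbb Z/2)$;
* *type III* otherwise.

In type II, $z$ lifts to a class $\tilde z$ with coefficients in $\mathbb Z/4$ twisted by $x$. This has a Pontryagin square $\mathfrak P(\tilde z)\in H^4(Y;\mathbb Z/8)$. If $z=\rho_2l$, one may take $\mathfrak P(\tilde z)=\rho_8l^2$.

For a double cover $\tilde Y\to Y$, a class $y\in H^2(\tilde Y;\mathbb Z/2)$ has a transfer $\operatorname{tr}y\in H^2(Y;\mathbb Z/2)$ and an Evens norm $N(y)\in H^4(Y;\mathbb Z/2)$. Both $\mathfrak P$ and $N$ are recalled in §2. For a class $u$ of degree 4 on $M$, consider the condition

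> $(N_z)$: $\ u\cdot N(y)=0$ for every double cover of $M$, including the trivial one, and every $y$ with $\operatorname{tr}y=z$.

For the trivial cover this says that $u(a^2+za)=0$ for all $a\in H^2(M;\mathbb Z/2)$. For $u\in H^4(M;\mathbb Z)$, that is the equation $Sq^2\rho_2u=(z+w_2(M))\rho_2u$.

**Definition.** Let $\alpha$ be an $\mathrm{SO}(3)$-bundle over $M$, and put $z=w_2(\alpha)+w_2(M)$. For $u\in H^4(M;\mathbb Z)$ and $n\in\mathbb Z$ put
$$S_\alpha(u,n)=u\,\bigl(2u+p_1(M)-p_1(\alpha)\bigr)-4n .$$
Call $(u,n)$ *$\alpha$-admissible* if $u$ satisfies $(N_z)$, the integer $S_\alpha(u,n)$ is divisible by 3, and
$$S_\alpha(u,n)\equiv0\pmod{16}\ \text{ in type I},\qquad S_\alpha(u,n)\equiv 3u\,\mathfrak P(\tilde z)\pmod 8\ \text{ in type II}.$$
Nothing more is required in type III. By Proposition 3.2, the choice of $x$ and $\tilde z$ does not matter.

**Theorem A.** *Let $\alpha$ be any $\mathrm{SO}(3)$-bundle over $M$.*

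1. *The bundle $\xi$ has an $\mathbb H_\alpha$-structure if and only if $w_2(\xi)=0$, $\ p_2(\xi)-q_1(\xi)^2=2e(\xi)$, and $(p_1(\alpha)-q_1(\xi),\,e(\xi))$ is $\alpha$-admissible.*
2. *There is an $\mathbb H_\alpha$-line bundle with Euler class $u$ if and only if $(u,0)$ is $\alpha$-admissible. The Pontryagin classes of the $\mathrm{SO}(3)$-bundles with the same $w_2$ as $\alpha$ are exactly the classes $p_1(\alpha)-4u$ for these $u$.*

Admissibility depends only on $w_2(\alpha)$ and $p_1(\alpha)$. So the two parts together decide whether $\xi$ has a structure with Marchiafava–Romani class $w$, once one $\mathrm{SO}(3)$-bundle with $w_2=w$ is given. For integral $w$ one takes $\mathbb R\oplus\lambda$ with $\lambda$ a complex line bundle. The criteria of [CV] and [CCV] are instances of type I.

For a non-integral $w$, the existence of such an $\mathrm{SO}(3)$-bundle is a necessary condition independent of $\xi$. I do not decide it in general; Proposition 5.1 treats one case.

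The following conditions are known to be necessary for $M$ to be almost quaternionic with its given orientation [CV]:
$$w_2(M)=0,\qquad 8\chi(M)=4p_2(M)-p_1(M)^2. \tag{$*$}$$

**Theorem B.** *Suppose $M$ satisfies $(*)$, and let $w\in H^2(M;\mathbb Z/2)$.*

1. *If $w$ is integral, it is the Marchiafava–Romani class of an almost quaternionic structure on $M$ if and only if $w^2+w_4(M)$ satisfies $(N_w)$.*
2. *If $w=w_2(\alpha)$ has type III, then $TM$ has an $\mathbb H_\alpha$-structure if and only if the same condition holds.*
3. *Suppose $H^1(M;\mathbb Z/2)=0$ and $H_2(M;\mathbb Z)$ has no element of order 4. Then $w$ is the Marchiafava–Romani class of an almost quaternionic structure if and only if $w^3=w_6(M)$ and $w$ is the class $w_2$ of an $\mathrm{SO}(3)$-bundle over the 6-skeleton.*

The characteristic classes of $\mathrm{SO}(3)$-bundles over 6-complexes are described by Antieau and Williams [AW].

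### 1.3 PSU(3)-structures

A *pair* on a space consists of normalized integral cochains $T,Q$ of degrees 2 and 4 such that
$$\delta T=3b\ \text{ for some } b,\qquad \delta Q=0,\qquad Q\equiv T^2\pmod 3.$$
It *represents* $t=[T\bmod 3]$ and $q=[Q]$. A pair representing $(t,q)$ exists exactly when $\rho_3q=t^2$. In §6 we show that the following formula defines a class in $H^6(-;\mathbb Z/27)$:
$$\Phi(T,Q)=\bigl[\,3TQ-T^3-6(b\cup_1T)T-3T(b\cup_1T)-9(b\cup_1b)\cup_1T\,\bigr].$$

**Theorem C.** *Let $t\in H^2(M;\mathbb Z/3)$ be arbitrary. Then $\xi$ has a $\mathrm{PSU}(3)$-structure with triality class $t$ if and only if $w_2(\xi)=0$ and, with $q=q_1(\xi)$, the following hold.*

1. *$e(\xi)=0$, $\ p_2(\xi)=q^2$, and $w_6(\xi)$ is integral.*
2. *Some pair representing $(t,q)$ has $\Phi(T,Q)$ integral.*
3. *The integer $D=q\,(2q-3p_1(M))$ is divisible by $8$ if $w_2(M)$ is the reduction of a torsion class, and by $27$ if $t$ is the reduction of a torsion class.*

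*If $t$ is integral, or if $H_1(M;\mathbb Z)$ has no 3-torsion, then (2) is equivalent to $\rho_3q=t^2$.*

**Corollary D.** *The manifold $M$ has a $\mathrm{PSU}(3)$-structure with triality class $t$ if and only if:*

* *$M$ is spin, $\chi(M)=0$ and $p_1(M)^2=4p_2(M)$;*
* *condition (2) holds for $q=q_1(M)$;*
* *the signature $\sigma(M)$ is divisible by 9 if $t$ is the reduction of a torsion class.*

Section 7 gives a simply connected manifold that has a $\mathrm{PSU}(3)$-structure but none lifting to $\mathrm U(3)$.

## 2. Preliminaries

Let $M^\circ$ be $M$ minus an open disc. It has the homotopy type of a 7-complex and the same cohomology as $M$ in degrees $\le7$.

**Lemma 2.1** (cf. [CCV, Proposition 3.3]). *Oriented 8-plane bundles over $M$ with $w_2=0$ are determined by $q_1$, $p_2$ and $e$.*

*Proof.* Let $\xi,\xi'$ have the same classes. The map $q_1:B\mathrm{Spin}\to K(\mathbb Z,4)$ is 8-connected. So $\xi-\xi'$ is stably trivial on $M^\circ$, and is pulled back along the collapse $M\to S^8$. Since $p_2$ is injective on $\widetilde{KO}(S^8)$, the difference is stably trivial. Stably isomorphic oriented 8-plane bundles over $M$ with equal Euler numbers are isomorphic [CCV, 1.1]. ∎

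**Cup-one products.** We use the sign convention in which
$$\delta(a\cup_1c)=ac-(-1)^{|a||c|}ca-\delta a\cup_1c-(-1)^{|a|}a\cup_1\delta c,\tag{2.1}$$
and Hirsch's formula reads
$$(aa')\cup_1c=(-1)^{|a|}a(a'\cup_1c)+(-1)^{|a'||c|}(a\cup_1c)a'.\tag{2.2}$$

**Pontryagin squares.** Let $\mathbb Z_x$ be the integers twisted by $x$. The obstruction to lifting $z$ to $\tilde z\in H^2(Y;\mathbb Z_x/4)$ is $Sq^1z+xz$. Represent $\tilde z$ by a $\mathbb Z_x$-cochain $c$ with $\delta c\equiv0\bmod 4$. Since $\mathbb Z_x\otimes\mathbb Z_x=\mathbb Z$, the usual formula $c^2+c\cup_1\delta c$ defines $\mathfrak P(\tilde z)\in H^4(Y;\mathbb Z/8)$. Any other lift is $\tilde z+2a$ with $a\in H^2(Y;\mathbb Z/2)$, and (2.1) gives
$$\mathfrak P(\tilde z+2a)=\mathfrak P(\tilde z)+4(za+a^2).\tag{2.3}$$

**Norms.** Put $K=K(\mathbb Z/2,2)$ and
$$U=(K\times K)\times_{\mathbb Z/2}S^\infty\ \supset\ U_0=(K\vee K)\times_{\mathbb Z/2}S^\infty\simeq K\vee\mathbb RP^\infty .$$
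The lowest reduced homology group of $U/U_0=(K\wedge K)\wedge_{\mathbb Z/2}S^\infty_+$ is $H_4=\mathbb Z/2$.

Let $\pi:\tilde Y\to Y$ be a double cover with class $x$ and involution $\tau$. A class $y\in H^2(\tilde Y;\mathbb Z/2)$ defines, through $(y,\tau^*y)$, a map $Y\to U$. The norm $N(y)$ is the pull-back of the nonzero class of $H^4(U,U_0;\mathbb Z/2)$. It has the standard properties [E]
$$\pi^*N(y)=y\,\tau^*y,\qquad N(y+y')=N(y)+N(y')+\operatorname{tr}(y\,\tau^*y'),\qquad N(\pi^*a)=a^2+xSq^1a+x^2a .$$
Hence
$$N(y+\pi^*a)=N(y)+a^2+a\operatorname{tr}y+Sq^1(xa).\tag{2.4}$$
By the Gysin sequence, $z$ is a transfer if and only if $xz=0$. The class $y$ is then unique up to adding $\pi^*a$.

## 3. Four-manifolds with prescribed $w_2$

**Lemma 3.1.** *Let $X$ be a closed oriented smooth 4-manifold and $x\in H^1(X;\mathbb Z/2)$.*

1. *If $y$ is a class on the double cover defined by $x$ with $\operatorname{tr}y=w_2(X)$, then $N(y)[X]=0$.*
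2. *If $\tilde z\in H^2(X;\mathbb Z_x/4)$ lifts $w_2(X)$, then $\mathfrak P(\tilde z)[X]\equiv\sigma(X)\pmod 8$.*

*Proof.* For every $x'\in H^1(X;\mathbb Z/2)$ we have $xx'w_2=x^2x'^2=Sq^1(xx'^2)=0$. Thus $xw_2=0$. Also $Sq^1w_2=w_3=0$. So $y$ and $\tilde z$ exist for every $(X,x)$. By (2.3), (2.4) and Wu's formula, the numbers $N(y)[X]$ and $\mathfrak P(\tilde z)[X]$ depend only on $(X,x)$.

We show that they are oriented bordism invariants over $B\mathbb Z/2$. It suffices to consider an elementary bordism $W$. Seen from one of its ends $X$, it consists of a handle of index at most 2. Hence $H^3(W;\mathbb Z/2)\to H^3(X;\mathbb Z/2)$ is injective, and $xw_2(W)=Sq^1w_2(W)=0$. So $y$ and $\tilde z$ can be chosen over $W$, and the numbers agree at the two ends.

The group $\Omega_4^{SO}(B\mathbb Z/2)\cong\mathbb Z$ is generated by $\mathbb CP^2$ with $x=0$. There we may take $y=(w_2,0)$, which gives $N(y)=0$. Also $\mathfrak P(\tilde z)=1$ there. ∎

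Let $Y$ be a connected complex, $z\in H^2(Y;\mathbb Z/2)$ and $h\in H_4(Y;\mathbb Z)$. Let $\Sigma_z(h)$ be the set of signatures of closed oriented smooth 4-manifolds $X$, not necessarily connected, that have a map $f:X\to Y$ with $f_*[X]=h$ and $f^*z=w_2(X)$.

**Proposition 3.2.** *The set $\Sigma_z(h)$ is nonempty if and only if $\langle N(y),h\rangle=0$ for all double covers of $Y$ and all $y$ with $\operatorname{tr}y=z$. When it is nonempty:*

* *in type I it is $16\mathbb Z$;*
* *in type II it is the full residue class $\langle\mathfrak P(\tilde z),h\rangle$ mod 8;*
* *in type III it is stable under addition of $4\mathbb Z$.*

*Proof.* Let $\Omega_*(Y,z)$ be the bordism group of oriented manifolds with a map $f$ to $Y$ and a homotopy from $f^*z$ to $w_2$. We use Teichner's James spectral sequence ([T]; see [KP] for a general base $Y$):
$$E^2_{p,q}=H_p(Y;\Omega_q^{\rm Spin})\Longrightarrow\Omega_{p+q}(Y,z),$$
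where $\Omega^{\rm Spin}_q=\mathbb Z,\mathbb Z/2,\mathbb Z/2,0,\mathbb Z$ for $q=0,\dots,4$. It is natural in $(Y,z)$, and its edge homomorphism is $f_*[X]$. For $p\le4$, the differentials $d_2$ on $E^2_{p,1}$ and, after reduction mod 2, on $E^2_{p,0}$ are dual to $a\mapsto Sq^2a+za$.

*Nonemptiness.* The norm condition is necessary by Lemma 3.1(1). Assume that it holds. The trivial cover gives $\langle a^2+za,h\rangle=0$ for all $a$, so $d_2h=0$. The only remaining differential is $d_3h\in E^3_{1,2}$. This group is dual to $\{x\in H^1(Y;\mathbb Z/2):xz=0\}$.

Take such an $x$, choose $y$ with $\operatorname{tr}y=z$, and let $g:Y\to U$ be the resulting map. Then $x$ and $z$ are pulled back from the corresponding universal classes $x_0,z_0$ on $U$. In the exact sequence
$$H_4(U_0)\to H_4(U)\to H_4(U,U_0)=\mathbb Z/2$$
the second map is evaluation of $N$. So $g_*h$ comes from $H_4(U_0)=H_4(K)=\mathbb Z/4$.

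This group is generated by $w_2:\mathbb CP^2\to K$, which represents an element of $\Omega_4(U,z_0)$. Hence $g_*h$ is a permanent cycle, and $\langle x,d_3h\rangle=\langle x_0,d_3g_*h\rangle=0$. As $x$ was arbitrary, $d_3h=0$.

*Signatures.* A nonempty $\Sigma_z(h)$ is a coset of the group $\Sigma_z(0)$, which contains 16 because of the K3 surface. Type I now follows from Rokhlin's theorem.

For the other types we compare with $(K,\iota)$, where $\iota$ is the fundamental class, following Teichner's approach to signatures in [T]. The signature identifies $\Omega_4(K,\iota)=\Omega_4^{SO}$ with $\mathbb Z$, and the bottom filtration is $16\mathbb Z$. The groups $E^2_{2,2}$, $E^2_{3,1}$, $E^2_{4,0}$ have orders $2,2,4$. So they all survive, and the filtration is
$$16\mathbb Z\subset8\mathbb Z\subset4\mathbb Z\subset\mathbb Z.$$
The first two quotients are detected by $\iota$ and $Sq^1\iota$.

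If $z\ne0$, choose a class in $E^2_{2,2}=H_2(Y;\mathbb Z/2)$ on which $z$ is nonzero. It is a permanent cycle. By naturality under $z:Y\to K$, it gives an element of $\Sigma_z(0)$ congruent to 8 mod 16. With Lemma 3.1(2), this settles type II.

In type III, some class in $E^2_{3,1}=H_3(Y;\mathbb Z/2)$ annihilates $zH^1(Y;\mathbb Z/2)$ but not $Sq^1z$. It is killed by $d_2$, hence is a permanent cycle. It gives an element of $\Sigma_z(0)$ congruent to 4 mod 8, so $\Sigma_z(0)\supset4\mathbb Z$. ∎

## 4. Proof of Theorem A

We use these facts from [CCV2, §2].

* An $\mathbb H_\alpha$-line bundle is the same as an oriented Euclidean 4-plane bundle $\zeta$ with an isomorphism $\Lambda^+\zeta\cong\alpha$.
* One has $w_2(\Lambda^\pm\zeta)=w_2(\zeta)$ and $p_1(\Lambda^\pm\zeta)=p_1(\zeta)\pm2e(\zeta)$.
* Two $\mathrm{SO}(3)$-bundles are $\Lambda^+\zeta$ and $\Lambda^-\zeta$ for some $\zeta$ exactly when they have the same $w_2$.

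Let $V$ be an $\mathbb H_\alpha$-module of rank two over $M$. Outside finitely many points it splits as $\mathbb H_\alpha\oplus\zeta$, so it is spin. Put $d(V)=p_1(\alpha)-q_1(V)$. Then
$$d(V)=e(\zeta),\qquad p_2(V)-q_1(V)^2=2e(V).\tag{4.1}$$
Twice the first identity follows from the formulas above, and $H^4(B\mathrm{SO}(4);\mathbb Z)$ is torsion-free. The second is a rational identity, so we may check it for $V=\zeta_1\oplus\zeta_2$. With $p=p_1(\alpha)$ and $e_i=e(\zeta_i)$, it reads
$$(p-2e_1)(p-2e_2)+e_1^2+e_2^2-(p-e_1-e_2)^2=2e_1e_2 .$$

An *$\alpha$-immersion* is an immersion $f:X\to M$ of a closed oriented 4-manifold, with only transverse double points, together with an $\mathbb H_\alpha$-structure on its oriented normal bundle $\nu$. Its *invariants* $(u,n)$ are the Poincaré dual of $f_*[X]$ and the signed number of double points. Put $z=w_2(\alpha)+w_2(M)$, and write $\Sigma(u)$ for $\Sigma_z(u\cap[M])$.

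**Lemma 4.1.** *An $\alpha$-immersion satisfies $w_2(X)=f^*z$ and $3\sigma(X)=S_\alpha(u,n)$. Conversely, every map $f:X\to M$ with $w_2(X)=f^*z$ is homotopic to an $\alpha$-immersion.*

*Proof.* The first equation follows from $w_2(\nu)=f^*w_2(\alpha)$. The double point formula is $u^2=e(\nu)[X]+2n$. Hence
$$3\sigma(X)=p_1(M)u-p_1(\nu)[X]=p_1(M)u-p_1(\alpha)u+2e(\nu)[X]=S_\alpha(u,n).$$

Conversely, make $f$ a generic immersion. The bundles $\Lambda^+\nu$ and $f^*\alpha$ have the same $w_2$. Over a closed connected oriented 4-manifold, $\mathrm{SO}(3)$-bundles are classified by $w_2$ and $p_1$, and $w_2$ determines $p_1$ mod 4 [DW].

Whitney's local insertion of a double point changes $e(\nu)$ by $\pm2$, with either sign available. It preserves $w_2(\nu)$ and $p_1(\nu)$, so it changes $p_1(\Lambda^+\nu)$ by $\pm4$. We can therefore arrange $\Lambda^+\nu\cong f^*\alpha$ on every component. ∎

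The next lemma is a quaternionic analogue of Serre's construction of rank two bundles.

**Lemma 4.2.** *An $\alpha$-immersion with invariants $(u,n)$ exists if and only if there is a rank two $\mathbb H_\alpha$-module $V$ with $d(V)=u$ and $e(V)=n$.*

*Proof.* An embedded submanifold whose normal bundle is an $\mathbb H_\alpha$-line bundle is the transverse zero set of a section of an $\mathbb H_\alpha$-line bundle. To construct the latter, pull the normal bundle back to a tubular neighbourhood, and use its tautological section to glue it to $\mathbb H_\alpha$ outside.

We need a local model at a double point. Over $\mathbb H^2\setminus0$, let $\zeta_0$ be the quotient of the trivial module $\mathbb H^2$ by the line spanned by $s_0(x_1,x_2)=(x_1,x_2)$. Consider its section
$$s_0'=[(x_1,0)]=[(0,-x_2)].$$
In the trivialization $a\mapsto[(a,0)]$ over $\{x_2\neq0\}$, this section is $x_1$. In the trivialization $a\mapsto[(0,-a)]$ over $\{x_1\ne0\}$, it is $x_2$. Thus $(\zeta_0,s_0')$ is what the construction above gives for the two punctured coordinate axes.

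Suppose an $\alpha$-immersion is given. Near each double point, trivialize $\alpha$. Choose $\mathbb H$-valued defining functions $x_1,x_2$ for the two sheets whose derivatives are $\mathbb H$-linear on the normal bundles. They form a chart, which preserves orientation exactly when the double point is positive.

Apply the construction on the complement of the double points, making the standard choices in these charts. We get an $\mathbb H_\alpha$-line bundle $\zeta$ with $e(\zeta)=u$. It equals $\zeta_0$ near each double point, and $\mathbb H_\alpha$ outside a neighbourhood of $f(X)$. Since $\mathbb Hs_0\oplus\zeta_0\cong\mathbb H^2$, the module $\mathbb H_\alpha\oplus\zeta$ extends to a module $V$ over $M$. Its section $(1,0)$ extends as $s_0$. So $e(V)=n$, and $d(V)=u$ by (4.1).

Conversely, given $V$, choose a section $s$ with nondegenerate zeros. Near each zero, trivialize $\alpha$ and $V$ and use $s$ as a chart. The line bundle $\zeta=V/\mathbb H_\alpha s$, defined off the zeros, is then $\zeta_0$ near each zero. Extend the sections $s_0'$ to a transverse section of $\zeta$. The closure of its zero set is the image of an $\alpha$-immersion dual to $e(\zeta)=d(V)$. The double points are the zeros of $s$, with the same signs. ∎

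**Proposition 4.3.** *A rank two $\mathbb H_\alpha$-module with $d(V)=u$ and $e(V)=n$ exists if and only if $(u,n)$ is $\alpha$-admissible.*

*Proof.* For fixed $u$, the number $S_\alpha(u,n)$ determines $n$. By Lemmas 4.1 and 4.2, $V$ therefore exists if and only if $S_\alpha(u,n)\in3\Sigma(u)$. In types I and II this is admissibility, by Proposition 3.2.

In type III, admissibility is necessary by the same proposition. Suppose it holds. Then $\Sigma(u)\ne\emptyset$, so Lemma 4.1 gives an $n_0$ with $S_\alpha(u,n_0)\in3\Sigma(u)$. The difference $S_\alpha(u,n)-S_\alpha(u,n_0)$ is divisible by 4 and by 3. Since $3\Sigma(u)$ is stable under $12\mathbb Z$, it contains $S_\alpha(u,n)$. ∎

Part (1) of Theorem A follows from Proposition 4.3, (4.1) and Lemma 2.1. For part (2), a rank two module splits over $M$ as $\mathbb H_\alpha\oplus\zeta$ exactly when its Euler number is zero. The bundles with the same $w_2$ as $\alpha$ are the bundles $\Lambda^-\zeta$, and $p_1(\Lambda^-\zeta)=p_1(\alpha)-4e(\zeta)$. ∎

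## 5. Proof of Theorem B

Assume $(*)$ and put $q=q_1(M)$, so that $p_2(M)=q^2+2\chi$ and $z=w$. If $p=p_1(\alpha)$, then
$$\rho_2(p-q)=w^2+w_4(M),\qquad S_\alpha(p-q,\chi)=p(p-q)-4\chi.\tag{5.1}$$
So the norm condition is necessary in all cases.

Let $\lambda$ be a complex line bundle with $c_1=l$. The indices of the Dirac operator and of its twists by $\alpha\otimes\mathbb C$ and $\lambda$ show that
$$\hat A(M)=\frac{3q^2-\chi}{720},\qquad \frac{p(p-q)}{12},\qquad\frac{l^2(l^2-q)}{24}\tag{5.2}$$
are integers. In particular $3$ divides $p(p-q)-4\chi$, which proves part (2).

For part (1), write $w=\rho_2l$, taking $l=0$ if $w=0$. Put
$$\alpha_0=\mathbb R\oplus\lambda,\qquad u=l^2-q,\qquad m=ul^2\in24\mathbb Z.$$
By hypothesis $u$ satisfies $(N_w)$. We have $S_{\alpha_0}(u,0)=m$. This is zero if $w=0$, and in any case $m\equiv3m\bmod 8$. So $(u,0)$ is $\alpha_0$-admissible, and there is an $\alpha$ with $w_2(\alpha)=w$ and $p=l^2-4u$.

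Now $p-q=-3u$ satisfies $(N_w)$, and (5.1) gives
$$S_\alpha(p-q,\chi)=21m-12l^4+4(3q^2-\chi).$$
If $l=0$, this is divisible by 48, by (5.2). In general it is divisible by 24, because $\rho_2l^4=Sq^2\rho_2l^3=0$. Also $3(p-q)l^2=-9m\equiv0\bmod8$. Hence $(p-q,\chi)$ is $\alpha$-admissible, which proves (1).

For part (3) we need an extension result.

**Proposition 5.1.** *Let $M$ be any closed connected oriented 8-manifold, and suppose $w+w_2(M)$ has type III. If $w$ is the class $w_2$ of an $\mathrm{SO}(3)$-bundle $\alpha_0$ over $M^\circ$, then it is that of an $\mathrm{SO}(3)$-bundle over $M$.*

*Proof.* Put $u=4p_1(\alpha_0)$. It satisfies the norm condition because it is even. Apply Proposition 3.2 and Lemma 4.1 in the interior of $M^\circ$. We obtain $\alpha_0$-immersions with invariants $(u,n)$. Changing $\sigma(X)$ by 4 changes $n$ by $-3$, so $n$ can have any residue mod 4.

Let $\zeta$ be the line bundle constructed in Lemma 4.2. Then $\alpha=\Lambda^-\zeta$ is defined on $M^\circ$ minus the double points, and agrees with $\alpha_0$ near $\partial M^\circ$. The sum of its local extension obstructions, in $\pi_7(B\mathrm{SO}(3))=\mathbb Z/12$, is $o(\alpha_0)+n\omega$. Here $\omega$ is the class of $\Lambda^-\zeta_0$ over $S^7$.

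The bundle $\zeta_0$ is associated with $\mathrm{Sp}(2)\to S^7$. Since $\pi_6(\mathrm{Sp}(2))=0$, the class $\omega$ is a generator. We can thus choose $n$ so that the total obstruction vanishes mod 4.

The total obstruction is also the pull-back of a $k$-invariant on the sixth Postnikov section of $B\mathrm{SO}(3)$. Through $p_1$, that section has the mod 3 cohomology of $K(\mathbb Z,4)$. So the obstruction mod 3 is a combination of $\rho_3p_1(\alpha)^2$ and $\mathcal P^1\rho_3p_1(\alpha)$, where $\mathcal P^1$ is the Steenrod power. Both vanish, since $p_1(\alpha)=-15p_1(\alpha_0)$.

Hence the restriction of $\alpha$ to the complement of a disc containing all the punctures extends over $M$. ∎

Now assume the hypotheses of part (3). On a spin 8-manifold, Wu's formulas give, for $a\in H^2(M;\mathbb Z/2)$,
$$w_6a=w_4a^2=a^4,\qquad w_4wa=w^2a^2.\tag{5.3}$$
So $(w^2+w_4)(a^2+wa)=(w^3+w_6)a$. The only double cover is trivial, so the norm condition says exactly that $w^3=w_6(M)$. This proves necessity.

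For sufficiency, suppose first that $Sq^1w=0$. The integral Bockstein of $w$ is then divisible by 2 and killed by 2. The torsion of $H^3(M;\mathbb Z)$ is isomorphic to that of $H_2(M;\mathbb Z)$, which has no element of order 4. So $w$ is integral and (1) applies.

If $Sq^1w\ne0$, then $w$ has type III. We have $H^7(M;\pi_6B\mathrm{SO}(3))=H^7(M;\mathbb Z/2)=0$, so a bundle over the 6-skeleton yields one over $M^\circ$ with the same $w_2$. Proposition 5.1 and part (2) finish the proof. ∎

## 6. Proofs of Theorem C and Corollary D

Put $G=\mathrm{PSU}(3)$. For $i=2,\dots,7$, the groups $\pi_i(BG)$ are $\mathbb Z/3,\ 0,\ \mathbb Z,\ 0,\ \mathbb Z,\ \mathbb Z/6$. Normalize the universal triality class $t$ to pull back to $\rho_3c_1$ on $B\mathrm U(3)$. A $G$-bundle lifts to a $\mathrm U(3)$-bundle with $c_1=l$ if and only if $\rho_3l=t$.

By Vistoli [V, §3], $H^5(BG;\mathbb Z)=H^7(BG;\mathbb Z)=0$. The groups $H^4$ and $H^6$ are infinite cyclic, with generators $q$ and $r$ that pull back to $B\mathrm U(3)$ as
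$$q=c_1^2-3c_2,\qquad r=2c_1^3-9c_1c_2+27c_3 .$$
Hence $H^i(BG;A)\to H^i(B\mathrm U(3);A)$ is injective for $i=4,6$ and every cyclic group $A$. It follows that $\rho_3q=t^2$ and $Sq^2\rho_2q=\rho_2r$ on $BG$.

The adjoint bundle is spin, because $H^2(BG;\mathbb Z/2)=0$. The computation on $B\mathrm U(3)$ in [CCV, Lemma 6.1] shows that it has $q_1=q$ and, rationally, $e=0$ and $p_2=q^2$. By Lemma 2.1, it remains to decide which classes $(t,q)$ on $M$ come from a $G$-bundle.

### 6.1 The class $\Phi$

For a pair $(T,Q)$ put $H=b\cup_1T$ and $J=b\cup_1b$. By (2.1),
$$\delta H=bT-Tb+3J,\qquad \delta J=2b^2 .$$
Also $\delta(3TQ)\equiv9bT^2\bmod 27$ and $\delta(T^3)=3(bT^2+TbT+T^2b)$. Therefore
$$\delta(3TQ-T^3-6HT-3TH)\equiv9\,(JT-TJ+Hb-bH)\pmod{27}.$$
By (2.1) and (2.2),
$$\delta(J\cup_1T)\equiv JT-TJ+b^2\cup_1T=JT-TJ+Hb-bH\pmod 3.$$
So the cochain defining $\Phi$ is a cocycle mod 27.

### 6.2 The Postnikov tower of $BG$

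Let $B_4$ be the simplicial set whose $n$-simplices are the pairs on $\Delta^n$. Simplicial maps to $B_4$ are the same as pairs, and $\Phi$ defines a class in $H^6(B_4;\mathbb Z/27)$.

The cochains $T$ with $\delta T\equiv0\bmod3$ form a simplicial abelian group $K'$. It maps onto $K(\mathbb Z/3,2)$ with contractible kernel. The map $B_4\to K'$ is the pull-back of the Kan fibration $K(\mathbb Z,4)\to K(\mathbb Z/3,4)$ along $T\mapsto T^2$. So the only nonzero homotopy groups of $B_4$ are $\pi_2=\mathbb Z/3$ and $\pi_4=\mathbb Z$. The class $q$ takes the value $\pm3$ on a generator of $\pi_4$.

A pair representing $(t,q)$ on $BG$ therefore gives a map $BG\to B_4$ that is an isomorphism on $\pi_i$ for $i\le5$.

This map pulls $\Phi$ back to $\rho_{27}r$. It suffices to check this on $B\mathrm U(3)$. There, homotopy lifting for $B_4\to K'$ lets us assume that $T$ is a cocycle representing $c_1$. Then $b=0$ and
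$$\Phi=\rho_{27}(3c_1q-c_1^3)=\rho_{27}r.$$

Identify $\mathbb Z/54$ with $\mathbb Z/27\oplus\mathbb Z/2$. Let $B_6$ be the homotopy pull-back of
$$B_4\xrightarrow{(\Phi,\ Sq^2\rho_2q)}K(\mathbb Z/54,6)\longleftarrow K(\mathbb Z,6).$$
The class $r$ defines a lift $BG\to B_6$. On a generator of $\pi_6(B\mathrm U(3))$ we have $c_3=\pm2$, so $r=\pm54$. Thus the lift is an isomorphism on $\pi_6$, and $B_6$ is the sixth Postnikov section of $BG$.

For a spin bundle, $Sq^2\rho_2q_1=w_6$. Hence:

> A map $g:M\to B_6$ with classes $(t,q_1(\xi))$ exists if and only if $w_6(\xi)$ is integral and condition (2) holds.

Let $k=(k_2,k_3)\in H^8(B_6;\mathbb Z/2\oplus\mathbb Z/3)$ be the next $k$-invariant. The map $g$ lifts to $BG$ if and only if $g^*k=0$.

### 6.3 The top obstruction

The restriction of $g$ to $M^\circ$ always lifts to a $G$-bundle. The class $g^*k$ is the obstruction to extending that bundle over $M$.

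Suppose this bundle comes from a $\mathrm U(3)$-bundle $F$. Since $\pi_7B\mathrm U(4)=0$, the bundle $F\oplus\mathbb C$ extends to a bundle $\tilde F$ over $M$. In the exact sequence
$$\pi_8B\mathrm U(4)\to\pi_7S^7\to\pi_7B\mathrm U(3)\to0$$
the first map has image $6\mathbb Z$. Hence
$$g^*k=\pm c_4(\tilde F)\bmod 6.\tag{6.1}$$

If $w_2(M)=\rho_2c$, the index formula of [CCV, Proposition 3.2] says that every complex bundle over $M$ satisfies
$$c_4\equiv\tfrac14c_2\bigl(2c_2+p_1(M)-4c_1^2-6cc_1-3c^2\bigr)+\tfrac12(2c_1+3c)c_3\pmod6,\tag{6.2}$$
the right side being an integer.

The fibration $B_6\to B_4$ is principal with fibre $K(\mathbb Z,6)$. So a class $a\in H^6(M;\mathbb Z)$ acts on $g$. The new map $a\cdot g$ has the same $t$ and $q$, and $r$ is replaced by $r+54a$.

**Lemma 6.1.** *We have $(a\cdot g)^*k_2=g^*k_2+w_2(M)a$ and $(a\cdot g)^*k_3=g^*k_3\pm ta$.*

*Proof.* Apply the Künneth formula to the action $K(\mathbb Z,6)\times B_6\to B_6$. The space $B_6$ is simply connected, $H^2(B_6;\mathbb Z/2)=0$, and $H^2(B_6;\mathbb Z/3)$ is generated by $t$. So the changes are $\epsilon_2Sq^2\rho_2a=\epsilon_2w_2(M)a$ and $\epsilon_3ta$, for universal constants $\epsilon_2,\epsilon_3$. We test these on two manifolds, with $a$ a generator of $H^6$.

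On $S^2\times S^6$, let $g$ come from $\lambda\oplus\mathbb C^2$, where $l=c_1(\lambda)$ generates $H^2$. Over $M^\circ$, the map $a\cdot g$ comes from a bundle with Chern classes $(l,0,2a)$. By (6.1) and (6.2), its obstruction is $\pm2$. Thus $\epsilon_3\neq0$.

On $\mathbb CP^4$, let $g$ be constant. Then $a\cdot g$ gives Chern classes $(0,0,2a)$, and the obstruction is $3$. Thus $\epsilon_2\ne0$. ∎

**Lemma 6.2.** *If $t=\rho_3l$ with $l$ torsion, then $9\mid D$ and $g^*k_3=\pm D/9\bmod 3$.*

*Proof.* Take $F$ with $c_1=l$. Then $c_2=-q/3$ rationally. The splitting principle gives
$$\mathcal P^1c_2=c_1^2c_2-2c_2^2-c_1c_3+4c_4\pmod 3 .$$
Wu's formula on $M$ gives $\mathcal P^1c_2=p_1(M)c_2\bmod3$. Since $c_1$ is torsion,
$$c_4(\tilde F)\equiv c_2\bigl(2c_2+p_1(M)\bigr)=D/9\pmod 3.$$
Now apply (6.1). ∎

**Lemma 6.3.** *If $w_2(M)=\rho_2c$ with $c$ torsion, then $4\mid D$ and $g^*k_2=D/4\bmod2$, for every $t$.*

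*Proof.* The virtual representation $W=\psi^3(\mathbb C^3)\otimes\det^{-1}$ of $\mathrm U(3)$ has weights $3x_i-(x_1+x_2+x_3)$, so it descends to $G$. Its Chern classes are $c_1=0$, $c_2=-3q$ and $c_3=r$. The class $c_4(W)$ vanishes on $B\mathrm{SU}(3)$, and hence vanishes mod 2 on $BG$.

Let $B'$ be the sixth Postnikov section of $B\mathrm{SU}$. The representation $W$ induces a map $B_6\to B'$ of degree $\pm9$ on $\pi_4$ and $\pm27$ on $\pi_6$. It is therefore an isomorphism on mod 2 cohomology.

The class $\rho_2c_4$ vanishes on $\pi_8B\mathrm{SU}$, so it comes from a nonzero class $\kappa\in H^8(B';\mathbb Z/2)$. The image of $\kappa$ on $B_6$ is nonzero and dies on $BG$. The kernel of $H^8(B_6;\mathbb Z/2)\to H^8(BG;\mathbb Z/2)$ is generated by $k_2$. So this image is $k_2$.

The composite $M\to B_6\to B'$ lifts to $B\mathrm{SU}$, because $\pi_7B\mathrm{SU}=0$. We get a complex bundle over $M$ with $c_1=0$, $c_2=-3q$ and $\rho_2c_4=g^*k_2$. By (6.2),
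$$c_4\equiv\tfrac14q\bigl(18q-3p_1(M)\bigr)=D/4+4q^2\pmod 6,$$
which proves the lemma. ∎

**Proof of Theorem C.** By Poincaré duality and universal coefficients, a class in $H^2(M;\mathbb Z/p)$ annihilates $H^6(M;\mathbb Z)$ exactly when it is the reduction of a torsion class.

If $w_2(M)$ is such a reduction, Lemma 6.3 shows that $g^*k_2=0$ exactly when $8\mid D$. If it is not, Lemma 6.1 lets us make $g^*k_2$ zero by acting with a multiple of 3. This leaves $g^*k_3$ unchanged.

Likewise, if $t$ is such a reduction, Lemma 6.2 shows that $g^*k_3=0$ exactly when $27\mid D$. If it is not, we can make $g^*k_3$ zero by acting with a multiple of 2. Together with §6.2, this proves the criterion.

For the last assertion, suppose $\rho_3q=t^2$. If $t$ is integral, choose $T$ to be a cocycle; then $\Phi$ is the reduction of $[3TQ-T^3]$. If $H^7(M;\mathbb Z)\cong H_1(M;\mathbb Z)$ has no 3-torsion, every class in $H^6(M;\mathbb Z/27)$ is integral. ∎

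**Proof of Corollary D.** Let $M$ be spin. By (5.3), $w_6(M)$ annihilates the torsion of $H^2(M;\mathbb Z)$. The linking pairing is nondegenerate, so $w_6(M)$ is integral.

If $p_2(M)=q^2$, then $\sigma(M)=q^2/15=16\hat A(M)$ and $D=-4q^2=-60\,\sigma(M)$. So $8\mid D$ always holds, and $27\mid D$ exactly when $9\mid\sigma(M)$. ∎

## 7. Examples

**7.1. A manifold whose PSU(3)-structures never lift to U(3).** Let $L$ be the sum of six copies of the $E_8$ lattice. Choose $v\in L$ with $v^2=20$ and put $q=6v$. Then $q$ is characteristic, and $q^2-\sigma=720-48$ is divisible by 224. By Wall's classification [Wa], there is a closed smooth 3-connected 8-manifold $M_0$ with form $L$ and $q_1=q$. It has $\chi=50$, and the signature theorem gives $p_2=720=q^2$.

Let $Y$ be the boundary of a regular neighbourhood of the Moore space $S^2\cup_3e^3$ in $\mathbb R^9$. It is a simply connected, stably parallelizable rational homology sphere with $H_2(Y)=\mathbb Z/3$ and $H^4(Y;\mathbb Z/3)=0$. Put
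$$M=M_0\,\#\,Y\,\#\,25(S^3\times S^5).$$
Then $\chi(M)=0$, and each $t\ne0$ satisfies $t^2=0=\rho_3q$. By Corollary D, $M$ has a $\mathrm{PSU}(3)$-structure. Since $H^2(M;\mathbb Z)=0$, a structure lifting to $\mathrm U(3)$ would have $t=0$. This is impossible, because $9\nmid48$.

**7.2. The Wolf space $G_2/\mathrm{SO}(4)$.** This manifold is simply connected, with $H_2=\mathbb Z/2$ and $H^4=\mathbb Zq$, where $q=q_1(M)$ and $q^2=1$. The nonzero class $w\in H^2(M;\mathbb Z/2)$ has $w^2\ne0$ [BH, IT]. It has type III and is the class of the standard quaternionic structure.

By Theorem B(2), the tangent bundle is an $\mathbb H_\alpha$-module for every $\alpha$ with $w_2(\alpha)=w$. Write $p_1(\alpha)=mq$. Then $m$ is odd, and (5.2) forces $m\equiv1$ or $9\bmod12$. Starting from one value $m_0$, Theorem A(2) realizes $m=m_0-4j$ whenever 3 divides $j(2j+2-m_0)$. This is equivalent to $3\mid m(m-1)$. So exactly the values $m\equiv1,9\bmod12$ occur. This settles the case left out of [CCV, Example 10.5].

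**7.3. Complex bundles of rank two.** For $\alpha=\mathbb R\oplus\lambda$, the $\mathbb H_\alpha$-line bundles are the rank two complex bundles with determinant $\lambda$, and $e=c_2$. So Theorem A(2) determines the Chern classes of rank two complex bundles over every closed oriented 8-manifold. On $\mathbb CP^4$ with $c_1=0$, it gives Schwarzenberger's condition $c_2(c_2+1)\equiv0\bmod12$.

Nontrivial double covers cannot be omitted from $(N_z)$. Let $M$ be the product of $S^3$ with the mapping torus of the map exchanging the factors of $S^2\times S^2$. It is spin, and is double covered by $S^2\times S^2\times S^1\times S^3$. Let $y$ be the generator of $H^2$ of the first sphere. Put $l=\operatorname{tr}y$, and let $u$ be dual to $3[S^2\times S^2]$.

Take $c_1(\lambda)=l$. The condition for the trivial cover holds. Also $S_\alpha(u,0)=-6$ is divisible by 3 and congruent to $3ul^2=18$ mod 8. But $u\cdot N(\rho_2y)=1$. So no rank two complex bundle has Chern classes $(l,u)$.
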